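\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\lc}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Endpoint restriction for Salem measures]{Endpoint Fourier restriction for\\ Salem measures of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

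\begin{abstract}
For every $0<\alpha<d$ we construct an upper regular $\alpha$-Salem measure on $\R^d$ which satisfies the $L^2$ restriction estimate in the closed optimal range $p\le\frac{2d}{2d-\alpha}$. It can be taken comparable with the $\alpha$-dimensional Hausdorff measure on its support. We also consider measures which give mass $\approx t^\alpha\psi(t)$ to the balls of radius $t$ centered in their support. For $\alpha>d/2$ the endpoint estimate is possible exactly when $\int_0^1\psi(t)^{d/\alpha}\,dt/t<\infty$. For small $\alpha$ this condition is not sufficient.
\end{abstract}
\maketitle

\section{Introduction}
Let $\mu$ be a probability measure on $\R^d$ whose support is compact and has Hausdorff dimension $\alpha\in(0,d)$. The restriction estimate
\begin{equation}\label{restr}
\|\wh f\|_{L^2(\mu)}\lc\|f\|_{L^p(\R^d)}
\end{equation}
implies $\wh\mu\in L^{p'}$. By a computation with energy integrals it can therefore only hold for
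\[
p\le p_\alpha:=\frac{2d}{2d-\alpha}.
\]
We are concerned with measures that attain this bound, and use the terminology of \cite{CS}.

\smallskip
\noindent{\bf Definition.} {\it A measure $\mu$ as above is an $\alpha$-Salem measure if $|\wh\mu(\xi)|\lc(1+|\xi|)^{-\alpha/2}$. It is upper regular if $\mu(B(x,t))\lc t^\alpha$ for all $x$ and $t$.}
\smallskip

By the work of Mockenhaupt \cite{Mo}, Mitsis \cite{Mi} and Bak and Seeger \cite{BS}, every upper regular $\alpha$-Salem measure satisfies \eqref{restr} for $p\le\frac{4d-2\alpha}{4d-3\alpha}$. The examples of Hambrook and \L aba \cite{HL} and Chen \cite{C2} show that in general no more is true. Particular measures do better. Using bounded convolution powers, as in \cite{C1}, and a method of K\"orner \cite{K}, Chen and Seeger \cite{CS} found upper regular $\alpha$-Salem measures satisfying \eqref{restr} for $p=p_\alpha$, provided that $d/\alpha$ is an integer. Related examples are due to Shmerkin and Suomala \cite{SS}.

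\L aba and Wang \cite{LW} treated all $\alpha$, by means of $\Lambda(p)$ sets and decoupling. They obtained \eqref{restr} for $p<p_\alpha$, with Fourier decay of every order less than $\min\{\alpha/2,1\}$, and they left the endpoint open. Li \cite{Li} has recently given an endpoint criterion for a class of Moran measures on the line; his examples have dimension one. We obtain the endpoint for all $\alpha$ and $d$, on a set of finite Hausdorff measure.

\begin{theoremx}\label{thA}
Let $0<\alpha<d$. There is an upper regular $\alpha$-Salem measure $\mu$ on $\R^d$ such that \eqref{restr} holds for $1\le p\le p_\alpha$. Moreover $E=\supp\mu$ satisfies $0<\cH^\alpha(E)<\infty$, and
\[
C^{-1}\cH^\alpha|_E\le\mu\le C\,\cH^\alpha|_E .
\]
\end{theoremx}

An Ahlfors--David regular measure cannot satisfy the endpoint estimate \cite[\S4.3]{CS}. We ask how close to regularity one can get. Call $\psi:(0,1]\to(0,\infty)$ \emph{admissible} if it is continuous and nondecreasing, and $\psi(t/2)/\psi(t)\to1$ as $t\to0$. Consider the conditions
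\begin{gather}
\mu(B(x,t))\approx t^\alpha\psi(t),\qquad x\in\supp\mu,\quad 0<t\le1,\label{gauge}\\
\int_0^1\psi(t)^{d/\alpha}\,\frac{dt}t<\infty.\label{dini}
\end{gather}
If \eqref{gauge} holds, then the support has Hausdorff and Minkowski dimension $\alpha$.

\begin{theoremx}\label{thB}
Let $0<\alpha<d$ and let $\psi$ be admissible. There is a compactly supported probability measure $\mu$ with \eqref{gauge} and the following properties.

(i) $|\wh\mu(\xi)|\lc|\xi|^{-\alpha/2}\big(\psi(1/|\xi|)\log|\xi|\big)^{1/2}$ for $|\xi|\ge2$.

(ii) The estimate \eqref{restr} holds for $1\le p<p_\alpha$.

(iii) It also holds for $p=p_\alpha$, provided that $\psi$ satisfies \eqref{dini} and
\begin{equation}\label{logcond}
\psi(t)\lc(\log(e/t))^{-\theta}\quad\text{for some }\theta>1-\alpha/d.
\end{equation}
\end{theoremx}

The choice $\psi(t)=1/\log(e/t)$ gives a second family of upper regular $\alpha$-Salem measures with the endpoint estimate. The choice $\psi=1$ gives Ahlfors--David regular measures with the full open range. Neither hypothesis in (iii) can be omitted.

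\begin{theoremx}\label{thC}
Let $0<\alpha<d$ and let $\psi$ be admissible. Suppose that a compactly supported probability measure satisfies \eqref{gauge}, and \eqref{restr} for $p=p_\alpha$.

(i) Then \eqref{dini} holds.

(ii) If $\psi(t)=(\log(e/t))^{-\theta}$ and $k:=\lfloor d/\alpha\rfloor\ge2$, then $\theta\ge\frac12-\frac1{\log k}$.
\end{theoremx}

\noindent{\it Remarks.}

(i) By monotonicity, \eqref{dini} implies $\psi(t)\lc(\log(e/t))^{-\alpha/d}$. Thus for $\alpha>d/2$ \emph{a measure with \eqref{gauge} and the endpoint estimate exists if and only if \eqref{dini} holds}. For $\psi(t)=(\log(e/t))^{-\theta}$ the exact condition is $\theta>\alpha/d$, and this remains true for $\alpha=d/2$.

(ii) This characterization is false for $\alpha\le d/12$, because then $\frac12-\frac1{\log k}>\frac\alpha d$. For $\alpha<d/2$ we do not determine the critical value of $\theta$. It lies between $\max\{\frac\alpha d,\frac12-\frac1{\log k}\}$ and $1-\frac\alpha d$.

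(iii) For $d=1$ and $\psi=1$ or $\psi(t)=1/\log(e/t)$, measures with \eqref{gauge} and property (i) of Theorem \ref{thB} appear in \cite{C2}. We do not settle the question of Mitsis \cite{Mi} on Ahlfors--David regular $\alpha$-Salem measures.

\medskip
Theorem \ref{thB} also extends the multiplier theorem of \cite{CS} to all $\alpha$; see \S\ref{ssmult}.

In place of convolution powers we estimate the quadratic form $\int|\wh f|^2d\sigma$ directly, where $\sigma$ is the difference of two successive approximations to $\mu$. The function $f$ is split according to its height, in a way that depends on the scale, and no constant factor is lost from one scale to the next. For Theorem \ref{thA} we also use Bourgain's $\Lambda(p)$ theorem \cite{Bo}, and we discretize different portions of the mass at different scales. The latter device is in the spirit of Dobronravov \cite{D}, who showed that $\wh\mu\in L^{2d/\alpha}$ is compatible even with $\cH^\alpha(\supp\mu)=0$. The random Cantor sets used for Theorem \ref{thB} are of the type considered by Bluhm \cite{Bl}.

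\emph{Notation.} We write $q=p'$ and $e(t)=e^{2\pi it}$. The Euclidean norm of a vector $u$ is $|u|$. Test functions are bounded and compactly supported. For a finite signed measure $\sigma$ we put
\[
\sigma[h,f]=\int\wh h\,\overline{\wh f}\,d\sigma .
\]
For $\sigma\ge0$, $R_p(\sigma)$ denotes the best constant in $\|\wh f\|_{L^2(\sigma)}\le R_p(\sigma)\|f\|_p$. It is lower semicontinuous under weak convergence, and it does not increase when $\sigma$ is convolved with a probability measure. We fix a smooth probability density $\upsilon$ supported in the unit ball and let $\upsilon_N=N^d\upsilon(N\cdot)$.

\emph{Structure of the paper.} Theorems \ref{thA} and \ref{thB} are deduced in \S\ref{secconstr} from an estimate at a single scale, which is proved in \S\ref{secrandom}. Theorem \ref{thC} and the multiplier result are in \S\ref{secnec}.

\section{Construction of the measures}\label{secconstr}

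\subsection{\it Localization}
For $N\ge1$ let
\[
w_N(\xi)=(1+|\xi|/N)^{-2d},\qquad \tau_N=N^d\one_{B(0,1/N)} .
\]
Let $A_{p,N}(\nu)$ be the best constant in $\|\wh{w_Nf}\|_{L^2(\nu)}\le A_{p,N}(\nu)\|f\|_p$. An \emph{$N$-bump} is a probability density $\phi$ supported in $B(0,C_0/N)$ with $|\wh\phi|\le C_0w_N^2$. Implicit constants may depend on the fixed number $C_0$.

\begin{lemma}\label{loc}
Let $\phi$ be an $N$-bump and $1<p<2$.

(i) Given $h$ and $f$, there are functions $h_\zeta,f_\zeta$, $\zeta\in\R^d$, such that
\[
(\phi*\sigma)[h,f]=N^{-d}\int\sigma[w_Nh_\zeta,w_Nf_\zeta]\,d\zeta
\]
for all finite signed measures $\sigma$. For $1\le s\le2$ they satisfy $N^{-d}\int\|h_\zeta\|_s^2\,d\zeta\lc\|h\|_s^2$ and $N^{-d}\int\|f_\zeta\|_s^2\,d\zeta\lc\|f\|_s^2$.

(ii) For finite $\nu\ge0$ we have $R_p(\phi*\nu)\lc A_{p,N}(\nu)\lc R_p(\tau_N*\nu)$.
\end{lemma}

\begin{proof}
Choose a real even $\chi\in C_c^\infty$ equal to $1$ on $B(0,C_0)$. Since $\phi=\phi\,\chi(N\cdot)$,
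\[
\wh\phi(\xi-\eta)=N^{-d}\int\wh\phi(\xi-\zeta)\,\wh\chi\big((\eta-\zeta)/N\big)\,d\zeta .
\]
Insert this in $(\phi*\sigma)[h,f]=\iint h(\xi)\overline{f(\eta)}\,\wh\phi(\xi-\eta)\wh\sigma(\xi-\eta)\,d\xi\,d\eta$ and translate both variables by $\zeta$. This gives the identity in (i), with
\[
h_\zeta=h(\cdot+\zeta)\,\wh\phi/w_N,\qquad f_\zeta=f(\cdot+\zeta)\,\wh\chi(\cdot/N)/w_N .
\]
We have $|h_\zeta|\lc w_N|h(\cdot+\zeta)|$. Hence Young's inequality yields
\[
\int\|h_\zeta\|_s^2\,d\zeta\lc\big\||h|^s*w_N^s\big\|_{2/s}^{2/s}\le\|h\|_s^2\|w_N\|_2^2\lc N^d\|h\|_s^2,
\]
and the same argument applies to $f_\zeta$.

The first inequality in (ii) follows from (i) by Cauchy--Schwarz. For the second, let $Q$ be a ball or cube of diameter $\approx1/N$. Sobolev's inequality gives
\begin{equation}\label{sob}
\sup_Q|\wh{w_Nf}|^2\lc\sum_{|\beta|\le d}N^d\int_Q|\wh{f_\beta}|^2,
\end{equation}
where $f_\beta=(\xi/N)^\beta w_Nf$, so that $|f_\beta|\le w_N^{1/2}|f|$. Take $Q=B(x,1/N)$ and integrate with respect to $d\nu(x)$.
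\end{proof}

\subsection{\it Random sums of point masses}
The next result is proved in \S\ref{secrandom}. It is essential for us that the logarithm in \eqref{key} multiplies only one of the two main terms.

\begin{proposition}\label{single}
Let $T\ge2$ and $m>0$. Let $(\iota_a,X_a)$, $1\le a\le T$, be independent random elements of $\{0,1\}\times B(0,C_0)$. Let $\phi$ be an $N$-bump and put
\[
\nu=m\sum_a\iota_a\delta_{X_a},\qquad\Delta=\phi*(\nu-\E\nu).
\]
Given $0<\delta<1$, each of the following statements holds with probability at least $1-\delta$.

(i) With $V=\sum_a\E\iota_a$ and $L=\log(NT)$, for all $\xi$,
\[
|\wh\Delta(\xi)|\lc m\big(\sqrt{VL}+L\big)(1+|\xi|/N)^{-d}.
\]

(ii) Fix $1<p<2<r<\infty$, an integer $J\ge1$, and $A>0$ such that $\E A_{p,N}(\nu)^2\le A^2$. Then for all $h$ and $f$
\begin{multline}\label{key}
|\Delta[h,f]|\lc Am^{1/2}N^{d/r}\Big(\|h\|_p\|f\|_{r'}+J\sqrt{\log T}\,\|h\|_{r'}\|f\|_p\Big)\\
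+2^{-J}A^2\|h\|_p\|f\|_p .
\end{multline}
The implicit constants depend only on $d,C_0,p,r,\delta$.
\end{proposition}

\subsection{\it Approximation}\label{ssapprox}
In this subsection and the next, $p=p_\alpha$ and $q=2d/\alpha$. For an integer $N\ge2$ and $n\in\{0,\dots,N-1\}^d$ let $Q_n=N^{-1}(n+[0,1)^d)$.

We use Bourgain's theorem \cite{Bo} in its random form; see also \cite{T2,JLOV}. Let $\iota_n\in\{0,1\}$ be independent with $\E\iota_n\le N^{2d/q-d}$, and let $K$ be the best constant in
\[
\Big\|\sum_n\iota_nc_n\,e(\langle n,\cdot\rangle)\Big\|_{L^q([0,1]^d)}\le K|c| .
\]
Then $\E K^2\le C(q,d)$.

\begin{lemma}\label{bourgain}
If the $\iota_n$ are as above, $X_n\in Q_n$, and $\nu=N^{-\alpha}\sum_n\iota_n\delta_{X_n}$, then $A_{p,N}(\nu)\lc K$.
\end{lemma}

\begin{proof}
Let $g$ be supported in a cube of side $N$. By duality and scaling, for every $y$,
\[
\Big(N^{-\alpha}\sum_n\iota_n|\wh g(y+n/N)|^2\Big)^{1/2}\le K\|g\|_p .
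\]
Split the functions $f_\beta$ of \eqref{sob} along a grid of such cubes, and sum using H\"older's inequality and the decay of $w_N^{1/2}$. This shows that for $g=f_\beta$ the left side is $\lc K\|f\|_p$. Now square, average over $y\in Q_0$, and apply \eqref{sob} to each $Q_n$.
\end{proof}

\begin{proposition}\label{approx}
There is $C_*=C_*(\alpha,d)$ with the following property. Let $0\le\rho\in C_c^\infty((0,1)^d)$ and $\eta>0$. Then there is a finite sum
\begin{equation}\label{bumps}
\rho'=\sum_iM_i^{-\alpha}\upsilon_{M_i}(\cdot-x_i),\qquad x_i\in\supp\rho,\quad M_i\ge1/\eta,
\end{equation}
supported in $(0,1)^d$, such that
\begin{gather}
|\wh{\rho'}(\xi)-\wh\rho(\xi)|\le\eta(1+|\xi|)^{-\alpha/2},\label{apF}\\
R_p(\rho')\le\max\{R_p(\rho),C_*\}+\eta.\label{apR}
\end{gather}
\end{proposition}

\begin{proof}
Fix an integer $B$ with $B\alpha\ge48$ and $B(d-\alpha)\ge8$, and let $N_k=(k!)^B$. Thus $\log N_k\lc k\log k$. Given a large $k_0$, choose $k_1$ and numbers $\pi_k$, $k_0\le k\le k_1$, with
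\[
0<\pi_k\le(k\log k\log\log k)^{-1},\qquad\sum_k\pi_k=1 .
\]
This is possible because the upper bounds form a divergent series. Below, $o(1)$ refers to $k_0\to\infty$ with $\rho$ fixed. The constants $C$ and the implicit constants do not depend on $\rho$.

Fix $k$ and let $N=N_k$. Take independent $\iota_n$ and $X_n$, where $\E\iota_n=\pi_kN^\alpha\int_{Q_n}\rho$ and $X_n$ has density proportional to $\rho\one_{Q_n}$. (If this function vanishes, $X_n$ is any point of $Q_n$.) For large $k_0$ we have $\E\iota_n\le N^{\alpha-d}$. Put
\[
\nu_k=N^{-\alpha}\sum_n\iota_n\delta_{X_n},\qquad\sigma_k=\upsilon_N*\nu_k,\qquad\Delta_k=\sigma_k-\pi_k\,\upsilon_N*\rho .
\]
Then $\E\nu_k=\pi_k\rho$ and $\|\sigma_k\|_\infty\lc N^{d-\alpha}$.

We apply Lemmas \ref{bourgain} and \ref{loc}, Markov's inequality, and Proposition \ref{single} with $T=N^d$, $A\approx1$, $r=2q$, $J=k$. Allowing probability $1/4$ for each of the three exceptional events, we find an outcome such that $R_p(\sigma_k)\le C$ and
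\begin{gather}
|\wh{\Delta_k}(\xi)|\le o(1)\,N_k^{-\alpha/2}(1+|\xi|/N_k)^{-d},\label{DF}\\
|\Delta_k[h,h]|\lc k^2N_k^{-\alpha/4}\|h\|_{r'}+2^{-k}\qquad\text{if }\|h\|_p\le1.\label{DR}
\end{gather}
In \eqref{DF} we used that $\pi_k\log N_k=o(1)$.

Let $\rho'=\sum_k\sigma_k$. For large $k_0$ it has the form \eqref{bumps} and is supported in $(0,1)^d$. Summing \eqref{DF} gives $o(1)(1+|\xi|)^{-\alpha/2}$. Moreover
\[
\sum_k\pi_k\big|\wh\upsilon(\xi/N_k)-1\big|\,|\wh\rho(\xi)|\lc N_{k_0}^{-1}|\xi|\,|\wh\rho(\xi)| .
\]
Since $\wh\rho$ decays rapidly, \eqref{apF} follows.

To prove \eqref{apR}, let $\|f\|_p=1$ and $\lambda_k=(N_{k-1}N_k)^{-d/(2p)}$. Write $f=h_k+f_k+l_k$, where
\[
h_k=f\one_{\{|f|>\lambda_k\}},\qquad l_k=f\one_{\{|f|\le\lambda_{k+1}\}} .
\]
The functions $h_{k_0},f_{k_0},f_{k_0+1},\dots$ have disjoint supports. As $p<2$,
\begin{equation}\label{disj}
\|h_{k_0}\|_p^2+\sum_k\|f_k\|_p^2\le1,\qquad\sum_k\|f_k\|_p^p\le1 .
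\end{equation}
By Plancherel's theorem,
\[
\sigma_k[l_k,l_k]\lc N_k^{d-\alpha}\lambda_{k+1}^{2-p}=(N_k/N_{k+1})^{(d-\alpha)/2}\le k^{-4}.
\]
Next, $\|h_k\|_{r'}\le\lambda_k^{1-p/r'}=(N_{k-1}N_k)^{\alpha/8}$. So \eqref{DR} gives
\[
|\Delta_k[h_k,h_k]|\lc k^{2-B\alpha/8}+2^{-k}\lc k^{-4}.
\]
Finally $\|h_k-h_{k_0}\|_2^2\le\lambda_{k_0}^{2-p}$, and therefore
\[
\|\wh{h_k}\|_{L^2(\upsilon_{N_k}*\rho)}\le H:=R_p(\rho)\|h_{k_0}\|_p+\big(\|\rho\|_\infty\lambda_{k_0}^{2-p}\big)^{1/2}.
\]
Together with $R_p(\sigma_k)\le C$ these estimates yield
\[
\|\wh f\|_{L^2(\sigma_k)}\le\pi_k^{1/2}H+C\|f_k\|_p+Ck^{-2}.
\]
We square and sum in $k$. The cross term is small, since $q>2$ and
\[
\sum_k\pi_k^{1/2}\|f_k\|_p\le\Big(\sum_k\pi_k^{q/2}\Big)^{1/q}=o(1).
\]
We obtain, uniformly in $f$,
\[
\|\wh f\|_{L^2(\rho')}^2\le R_p(\rho)^2\|h_{k_0}\|_p^2+C^2\sum_k\|f_k\|_p^2+o(1).
\]
By \eqref{disj} this implies \eqref{apR} with $C_*=C$.
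\end{proof}

\subsection{\it Proof of Theorem \ref{thA}}
Start with a probability density $\rho_0\in C_c^\infty((0,1)^d)$ and $\eta_0=1/4$. Let $\rho_{j+1}$ be obtained from $\rho_j$ by Proposition \ref{approx} with $\eta=\eta_j$. For $j\ge1$ we choose $\eta_j\le\eta_{j-1}/2$ so small that $2\eta_j\le1/M_i$ for all the terms in the representation \eqref{bumps} of $\rho_j$.

By \eqref{apF} the $\rho_j$ converge weakly to a measure $\mu$ of mass at least $1/2$, with $|\wh\mu(\xi)|\lc(1+|\xi|)^{-\alpha/2}$. By \eqref{apR},
\[
R_p(\mu)\le\max\{R_p(\rho_0),C_*\}+1 .
\]
Interpolation with the trivial case $p=1$ gives the whole range. Testing the endpoint estimate on $f=e(\langle x,\cdot\rangle)\one_{B(0,1/(10t))}$ shows that $\mu(B(x,t))\lc t^{2d/q}=t^\alpha$. Hence $\mu\le C\cH^\alpha|_E$.

Conversely, fix $j\ge1$. Since $\sum_{l\ge j}\eta_l\le2\eta_j$, the set $E$ is covered by the closed balls $B(x_i,2/M_i)$ associated with $\rho_j$. Let $F\subset E$ be compact and let $F_\eps$ be its closed $\eps$-neighborhood. If $j$ is large, each of these balls which meets $F$ lies in $F_\eps$. The sum of $M_i^{-\alpha}$ over those balls is then at most $\int_{F_\eps}\rho_j$. Letting $j\to\infty$ and then $\eps\to0$, we get $\cH^\alpha(F)\lc\mu(F)$. Thus $\cH^\alpha|_E$ is finite and at most $C\mu$. It only remains to normalize $\mu$. \qed

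\subsection{\it A Cantor construction}
We turn to Theorem \ref{thB}. Let $C_1=2(\sqrt d+1)$. Choose an integer $M$ with $8(C_1+1)M^{1-d/\alpha}\le1$ and $M>4$, and put
\[
b=M^d,\qquad G=\{0,\tfrac1M,\dots,\tfrac{M-1}M\}^d .
\]
Define $t_n$ by $t_n^\alpha\psi(t_n)=b^{-n}t_0^\alpha\psi(t_0)$. If $t_0$ is small enough, admissibility gives
\[
b^{-1/\alpha}\le t_{n+1}/t_n\le2b^{-1/\alpha}\le1/2\qquad(n\ge0).
\]
Put $N_n=1/t_n$, so that $\log N_n\approx n+1$.

Let $X_\emptyset=0$. For $a=(a',a_n)\in G^n$ let
\[
X_a=X_{a'}+t_{n-1}a_n+t_nU_a ,
\]
where the points $U_a$ of the unit ball will be chosen below. All descendants of $X_a$ lie within $C_1t_n$ of $X_a$. Points whose words first differ in position $j$ are at distance at least
\[
t_{j-1}/M-2(C_1+1)t_j\ge t_{j-1}/(2M).
\]
Therefore the measures $\nu_n=b^{-n}\sum_{a\in G^n}\delta_{X_a}$ converge weakly to a measure $\mu$ satisfying \eqref{gauge}, for every choice of the $U_a$.

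Let $\phi_n$ be the density of $\sum_{j>n}(t_{j-1}Z_j+t_jU_j)$, where the $Z_j$ are uniform on $G$, the $U_j$ have density $\upsilon$, and all are independent. Since $|\wh{\phi_n}(\xi)|\le|\wh\upsilon(t_{n+1}\xi)|$, this is an $N_n$-bump, uniformly in $n$. Put
\[
\mu_n=\phi_n*\nu_n,\qquad\Delta_n=\mu_n-\mu_{n-1}.
\]
Then $\mu_n\to\mu$ weakly, and the separation gives $\|\mu_n\|_\infty\lc b^{-n}N_n^d$. Each $X_a$, $a\in G^n$, is within $O(t_n)$ of its parent. Hence $\tau_{N_n}*\nu_n\lc\tau_{cN_n}*\mu_{n-1}$ for a small constant $c>0$. By Lemma \ref{loc}, for $1<p<2$ and every choice of the $U_a$,
\begin{equation}\label{apriori}
R_p(\mu_n)\lc A_{p,N_n}(\nu_n)\lc R_p(\mu_{n-1}).
\end{equation}

Now put $\omega_n=b^{-n}N_n^{2d/q}$, and call $p$ \emph{good} if
\begin{equation}\label{good}
\sum_n\omega_n^{q/2}<\infty\quad\text{and}\quad\omega_n\lc n^{-\gamma(1-2/q)}\ \text{ for some }\gamma>1 .
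\end{equation}
Every $p\in(1,p_\alpha)$ is good, because then $\omega_n$ decays geometrically. For $p=p_\alpha$ we have $\omega_n\approx\psi(t_n)$, so $p_\alpha$ is good under the hypotheses of part (iii). Fix a sequence of good exponents tending to $p_\alpha$, which includes $p_\alpha$ if it is good. To each of them attach a number $\gamma$ as in \eqref{good} and an exponent
\begin{equation}\label{rchoice}
r>\max\Big\{q,\frac{2(\gamma+1)}{\gamma-1}\Big\}.
\end{equation}
Write $R_n=\max_{j\le n}R_p(\mu_j)$. This is finite for each $n$.

Suppose that level $n-1$ has been constructed, and take the $U_a$, $a\in G^n$, independent with density $\upsilon$. Then $\phi_n*\E\nu_n=\mu_{n-1}$. So Proposition \ref{single} applies to $\Delta_n$, with $\iota_a=1$, $T=1/m=b^n$, $J=\lceil2\log_2(n+1)\rceil$ and, by \eqref{apriori}, $A=CR_{n-1}$. We take $\delta=1/4$ in part (i), and $\delta=2^{-j-1}$ in part (ii) for the $j$th exponent, $j\ge1$. Thus we can fix the $U_a$ so that
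\begin{equation}\label{CF}
|\wh{\Delta_n}(\xi)|\lc(nb^{-n})^{1/2}(1+|\xi|/N_n)^{-d}
\end{equation}
and, for each of our exponents $p$,
\begin{multline}\label{C1}
|\Delta_n[h,g]|\lc R_{n-1}\omega_n^{1/2}N_n^{\frac dr-\frac dq}\Big(\|h\|_p\|g\|_{r'}+\sqrt n\log(n+1)\|h\|_{r'}\|g\|_p\Big)\\
+n^{-2}R_{n-1}^2\|h\|_p\|g\|_p .
\end{multline}
From $|\Delta_n|\le\mu_n+\mu_{n-1}$, \eqref{apriori} and Plancherel's theorem we also have
\begin{align}
|\Delta_n[h,g]|&\lc R_{n-1}\omega_n^{1/2}N_n^{\frac d2-\frac dq}\|h\|_p\|g\|_2,\label{C2}\\
|\Delta_n[g,g]|&\lc\omega_nN_n^{d-\frac{2d}q}\|g\|_2^2.\label{C3}
\end{align}
All constants are independent of $n$.

\subsection{\it Conclusion of the proof of Theorem \ref{thB}}
The sequence $(nb^{-n})^{1/2}$ decreases geometrically, and its product with $N_n^d$ increases geometrically. Hence the sum of the bounds \eqref{CF} is dominated by the term with $N_n\approx|\xi|$. Since $\wh\mu=\wh{\phi_0}+\sum_n\wh{\Delta_n}$, this gives (i). For (ii) and (iii) it suffices, by interpolation, to prove $\sup_nR_n<\infty$ for each of our exponents.

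Let $\|f\|_p=1$ and put
\[
\lambda_n=(n^{-\gamma}N_n^d)^{-1/p},\quad h_n=f\one_{\{|f|>\lambda_n\}},\quad l_n=f-h_n,\quad g_n=h_n+2l_n .
\]
Then $|g_n|\le2|f|$, and
\[
\Delta_n[f,f]=\Delta_n[l_n,l_n]+\re\Delta_n[h_n,g_n].
\]
Apart from finitely many terms, the $\lambda_n$ decrease geometrically.

\smallskip
\noindent{\it The small values.} By \eqref{good}, $\omega_nN_n^{d-2d/q}\lc\lambda_n^{p-2}$. Thus \eqref{C3} gives
\begin{equation}\label{low}
\sum_n|\Delta_n[l_n,l_n]|\lc\int|f|^2\sum_{n:\lambda_n\ge|f|}\lambda_n^{p-2}\lc\int|f|^p=1 .
\end{equation}

\smallskip
\noindent{\it Two auxiliary sequences.} Let $e_n=\lambda_n^{p/r'-1}\|h_n\|_{r'}$. Since $r'<p$,
\[
\sum_ne_n^{r'}=\int|f|^{r'}\sum_{n:\lambda_n<|f|}\lambda_n^{p-r'}\lc1 .
\]
We have $\|h_n\|_{r'}=e_n(n^{-\gamma}N_n^d)^{1/q-1/r}$. So by \eqref{good}
\begin{equation}\label{high}
\omega_n^{1/2}N_n^{\frac dr-\frac dq}\sqrt n\log(n+1)\|h_n\|_{r'}\lc s_ne_n,
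\end{equation}
where $s_n=n^{\frac{1-\gamma}2+\frac\gamma r}\log(n+1)$. By \eqref{rchoice}, $(s_n)\in\ell^r$.

Next let $F_n$ be a set of measure $N_n^d$ on which $|f|$ takes its largest values, and put
\[
\beta_n=N_n^{\frac dr-\frac dq}\|f\one_{F_n}\|_{r'}+N_n^{\frac d2-\frac dq}\|f\one_{F_n^c}\|_2 .
\]
We claim that $\sum_n\beta_n^p\lc1$. Let $f^*$ be the decreasing rearrangement of $|f|$. Let $I_0=(0,N_0^d]$, $I_j=(N_{j-1}^d,N_j^d]$, and $c_j=\|f^*\|_{L^p(I_j)}$. By H\"older's inequality and by the monotonicity of $f^*$, respectively,
\[
\|f^*\|_{L^{r'}(I_j)}\le N_j^{\frac dq-\frac dr}c_j,\qquad\|f^*\|_{L^2(I_j)}\lc N_j^{\frac dq-\frac d2}c_{j-1}.
\]
Use the first bound for $j\le n$ and the second for $j>n$. This gives $\beta_n\lc\sum_j2^{-\eps|n-j|}c_j$ for some $\eps>0$, and the claim follows from $\sum_jc_j^p=1$.

\smallskip
\noindent{\it The large values.} Apply \eqref{C1} and \eqref{high} to $\Delta_n[h_n,g_n\one_{F_n}]$, and \eqref{C2} to $\Delta_n[h_n,g_n\one_{F_n^c}]$. The result is
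\[
|\Delta_n[h_n,g_n]|\lc R_{n-1}\big(\omega_n^{1/2}\beta_n+s_ne_n\big)+n^{-2}R_{n-1}^2 .
\]
By H\"older's inequality and the first condition in \eqref{good},
\[
\sum_n\big(\omega_n^{1/2}\beta_n+s_ne_n\big)\lc1 .
\]
We add \eqref{low} and the term $\mu_0[f,f]$, and take the supremum over $f$. For every $L$ this yields
\[
R_L^2\le C+CR_L+C\sum_{n=1}^Ln^{-2}R_{n-1}^2 .
\]
Since $CR_L\le\frac12R_L^2+\frac12C^2$, the discrete Gronwall inequality shows that $R_L$ is bounded. \qed

\section{Random signs}\label{secrandom}

\subsection{\it A bilinear inequality}
The following lemma is an asymmetric variant of inequalities of Rudelson \cite{R} and of Gu\'edon, Mendelson, Pajor and Tomczak-Jaegermann \cite{GMPT}. The greedy approximation in its proof is familiar from learning theory \cite{Z}. Burstein, Iosevich and Krause \cite{BIK} have recently used a greedy argument to reprove Bourgain's theorem.

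\begin{lemma}\label{signs}
Let $2<r<\infty$, $T\ge2$ and $J\ge1$. Let $y_1,\dots,y_T$ be in the unit ball of $L^r(\R^d)$, and write $u_h=(\int hy_a)_{a=1}^T$ for $h\in L^{r'}$. Let $\eps_1,\dots,\eps_T$ be independent uniform signs. There is a random variable $Z$ with $\E Z\le C_r$ such that, for all $h,f\in L^{r'}$,
\[
\Big|\sum_a\eps_au_h(a)\overline{u_f(a)}\Big|\le C_r|u_h|\,\|f\|_{r'}+ZJ\sqrt{\log T}\,\|h\|_{r'}|u_f|+2^{-J}|u_h|\,|u_f| .
\]
\end{lemma}

We use two standard facts. First, $L^r$ is $2$-smooth. That is, the function $\Phi(y)=\frac12\|y\|_r^2$ has a derivative $\Phi'(y)\in L^{r'}$, with $\Phi'(0)=0$, and
\begin{equation}\label{smooth}
\Phi(y+z)\le\Phi(y)+\re\int\Phi'(y)z+\kappa\|z\|_r^2,\qquad\kappa=\kappa(r).
\end{equation}
Second, we need Talagrand's inequality \cite{T1}: if $\eps$ is a uniform sign vector in $\R^n$ and $\cC\subset\R^n$ is closed and convex, then
\begin{equation}\label{tal}
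\mathbb P(\eps\in\cC)\ \E\exp\big(\dist(\eps,\cC)^2/16\big)\le1 .
\end{equation}

\begin{proof}
We may assume $\|h\|_{r'}=1$. Write $u=u_h$. Products of vectors are taken coordinatewise.

\smallskip
\noindent{\it Step 1: Greedy approximation.} Let $\Psi(y)=\Phi(y)-\re\int hy$. Then $\Psi\ge-1/2$ and $\Psi(0)=0$. We start from $y=0$ and modify $y$ in stages $k=1,2,\dots$.

In stage $k$, as long as there is an $a$ with $|\int(h-\Phi'(y))y_a|>2^{-k}$, pick such an $a$ and a number $z\in\{\pm1,\pm i\}$ with
\[
\re\Big(z\int(h-\Phi'(y))y_a\Big)\ge2^{-k-1},
\]
and replace $y$ by $y+(4\kappa)^{-1}2^{-k}zy_a$. By \eqref{smooth} this lowers $\Psi$ by at least $4^{-k}/(16\kappa)$. So stage $k$ ends after finitely many steps, say $m_k$, and $\sum_k4^{-k}m_k\le8\kappa$.

Let $u_k=u_{\Phi'(y)}$ at the end of stage $k$, and let $u_0=0$. Then
\[
\max_a|u(a)-u_k(a)|\le2^{-k}\qquad(k\ge0).
\]
Let $W_k$ be the word which lists the pairs $(a,z)$ used in the first $k$ stages, with a marker at the end of each stage. It is a word in an alphabet of $4T+1$ letters, and it determines $u_1,\dots,u_k$ without further reference to $h$. Its length is $|W_k|=k+m_1+\dots+m_k$. Hence
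\begin{equation}\label{length}
\sum_k4^{-k}|W_k|\lc1 .
\end{equation}

\smallskip
\noindent{\it Step 2: Disjoint blocks.} Let $S_k$ be the set of those $a$ for which $k$ is the least positive integer with $|u_k(a)|\ge2^{1-k}$. These sets partition $\{a:u(a)\ne0\}$. On $S_k$ we have $|u(a)|\ge2^{-k}$ and $|u_k(a)|\le7\cdot2^{-k}$. Put
\[
v_{0,k}=u_k\one_{S_k},\qquad v_{i,k}=(u_{k+i}-u_{k+i-1})\one_{S_k}\quad(i\ge1).
\]
For $a\in S_k$,
\begin{equation}\label{vbound}
|v_{i,k}(a)|\le7\cdot2^{-k-i}\le7\cdot2^{-i}|u(a)| .
\end{equation}
Since $\sum_{i=0}^Jv_{i,k}=u_{k+J}\one_{S_k}$, we also have
\begin{equation}\label{rem}
\Big|u-\sum_{i=0}^J\sum_kv_{i,k}\Big|\le2^{-J}|u| .
\end{equation}
The word $W_{k+i}$ determines $S_j$ and $v_{i,j}$ for all $j\le k$.

\smallskip
\noindent{\it Step 3: Correction of the signs.} Let $\Lambda c=\sum_ac_a\overline{y_a}$. Iterating \eqref{smooth} gives $\E\|\Lambda(\eps v)\|_r^2\le2\kappa|v|^2$ for every vector $v$.

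Fix $i$. We define $x_{i,k}\in\R^{S_k}$ and $Y_k\in L^r$ recursively, starting with $Y_0=0$. Let
\[
\cC=\big\{x\in\R^{S_k}:\Phi\big(Y_{k-1}+\Lambda(xv_{i,k})\big)\le\Phi(Y_{k-1})+8\kappa^2|v_{i,k}|^2\big\}.
\]
This set is closed and convex and contains $0$. Let $x_{i,k}$ be its point nearest to $\eps|_{S_k}$, and put $Y_k=Y_{k-1}+\Lambda(x_{i,k}v_{i,k})$. The distance from $\eps|_{S_k}$ to $\cC$ depends only on $i$, on $W=W_{k+i}$ and on the signs. We denote it by $D(i,W)$.

For fixed $i$ and $W$, the function $Y_{k-1}$ depends only on the signs in $S_1\cup\dots\cup S_{k-1}$. Condition on these signs, and apply \eqref{smooth} with $y=Y_{k-1}$ and $z=\Lambda(\eps v_{i,k})$. By symmetry the linear term is nonpositive with probability at least $1/2$. By Markov's inequality the quadratic term is at most $8\kappa^2|v_{i,k}|^2$ with probability at least $3/4$. So $\eps|_{S_k}\in\cC$ with probability at least $1/4$, and \eqref{tal} gives $\E\exp(D(i,W)^2/16)\le4$.

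Now let
\[
Z_0=\sum_{W}\sum_i(4T+1)^{-2|W|}\exp\big(D(i,W)^2/16\big).
\]
Here $W$ runs over all words which arise from some $h$, and $i\ge0$ is less than the number of markers in $W$. Then $\E Z_0\le4\sum_{\ell\ge1}\ell(4T+1)^{-\ell}\le1$. For all $i$ and $W$,
\begin{equation}\label{Dbound}
D(i,W)^2\lc(1+Z_0)\,|W|\log T .
\end{equation}

\smallskip
\noindent{\it Step 4: Summation.} Only finitely many $S_k$ are nonempty. By the construction and \eqref{vbound},
\[
\Big\|\Lambda\sum_kx_{i,k}v_{i,k}\Big\|_r^2\le16\kappa^2\sum_k|v_{i,k}|^2\lc4^{-i}|u|^2 .
\]
By the disjointness of the $S_k$, \eqref{vbound}, \eqref{Dbound} and \eqref{length},
\[
\Big|\sum_k(\eps-x_{i,k})v_{i,k}\Big|^2\lc\sum_k4^{-k-i}D(i,W_{k+i})^2\lc(1+Z_0)\log T .
\]
Sum over $0\le i\le J$ and use \eqref{rem}. We find that $\eps u=c+c'$, where
\[
\|\Lambda c\|_r\lc|u|,\qquad|c'|\le C(1+Z_0)J\sqrt{\log T}+2^{-J}|u| .
\]
Since $\sum_ac_a\overline{u_f(a)}=\int\overline f\,\Lambda c$, the lemma follows with $Z=C(1+Z_0)$.
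\end{proof}

\subsection{\it Proof of Proposition \ref{single}}
(i) For fixed $\xi$ and $t>0$, Bernstein's inequality gives
\[
|\wh\nu(\xi)-\E\wh\nu(\xi)|\lc m(\sqrt{Vt}+t)
\]
outside an event of probability $4e^{-t}$. For each $j\ge0$ we apply this with $t=C_\delta(j+1)L$ at the points of a $1/T$-net of $B(0,2^jN)$. The net has $O((2^jNT)^d)$ points, so the total exceptional probability is at most $\delta$ if $C_\delta$ is large. The function $\wh\nu-\E\wh\nu$ has Lipschitz constant $O(mT)$. It is therefore $O((j+1)m(\sqrt{VL}+L))$ on all of $B(0,2^jN)$. Multiplication by $\wh\phi$ gives (i).

(ii) Write $w=w_N$, and let $\mathcal N(h,f)$ be the right side of \eqref{key}. By the usual symmetrization inequality,
\[
\E\sup_{h,f}\frac{|(\nu-\E\nu)[wh,wf]|}{\mathcal N(h,f)}\le2\,\E\sup_{h,f}\frac{\big|m\sum_a\eps_a\iota_a\wh{wh}(X_a)\overline{\wh{wf}(X_a)}\big|}{\mathcal N(h,f)} .
\]
By density the suprema may be taken over a countable set. Condition on the $(\iota_a,X_a)$, and apply Lemma \ref{signs} with
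\[
y_a=\iota_a\,w\,e(-\langle X_a,\cdot\rangle)/\|w\|_r .
\]
We have $\|w\|_r\approx N^{d/r}$ and $m^{1/2}\|w\|_r|u_h|\le A_{p,N}(\nu)\|h\|_p$. Hence the right side above is
\[
\lc\E\big[A_{p,N}(\nu)/A+A_{p,N}(\nu)^2/A^2\big]\lc1 .
\]
By Markov's inequality, with probability at least $1-\delta$ we have $|(\nu-\E\nu)[wh,wf]|\lc\mathcal N(h,f)$ for all $h$ and $f$. Now \eqref{key} follows from Lemma \ref{loc}(i) and the Cauchy--Schwarz inequality in $\zeta$. \qed

\section{Necessary conditions and multipliers}\label{secnec}

In the proof of Theorem \ref{thC} we let $p=p_\alpha$, $q=2d/\alpha$ and $E=\supp\mu$.

\subsection{\it The integral condition}
Part (i) is a quantitative form of the argument in \cite[\S4.3]{CS}. By duality $\wh\mu\in L^q$. Let $B_j$ be its $L^q$ norm on $\{2^{j-1}\le|\xi|<2^j\}$, or on the unit ball if $j=0$. Majorize the indicator function of the unit ball by a function in $C_c^\infty$. Then \eqref{gauge} and Plancherel's theorem give
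\[
t^\alpha\psi(t)\lc\int\mu(B(x,t))\,d\mu(x)\lc t^d\int|\wh\mu(\xi)|^2(1+t|\xi|)^{-d}d\xi .
\]
By H\"older's inequality on each annulus,
\[
\psi(2^{-n})\lc\sum_{j\ge0}\min\big\{2^{(j-n)(d-\alpha)},2^{-(j-n)\alpha}\big\}B_j^2 .
\]
Since $(B_j^2)\in\ell^{q/2}$, also $(\psi(2^{-n}))\in\ell^{q/2}$. This is \eqref{dini}. \qed

\subsection{\it Sumsets in almost regular sets}
We prove part (ii) of Theorem \ref{thC}. Let $N$ be large and $L=1/\psi(1/N)\approx(\log N)^\theta$. Let $\cA$ be the set of $n\in\Z^d$ for which $N^{-1}(n+[0,1)^d)$ meets $E$. By \eqref{gauge} and the monotonicity of $\psi$,

\smallskip
(a) $\#\cA\gtrsim N^\alpha L$;

(b) for each integer $1\le K\le N$, the set $\cA$ meets $O(L(N/K)^\alpha)$ cubes of the grid of side $K$.
\smallskip

The measure $\nu=(N^\alpha L)^{-1}\sum_{n\in\cA}\delta_{n/N}$ satisfies $\tau_N*\nu\lc\tau_{cN}*\mu$ for a small constant $c>0$. So $A_{p,N}(\nu)\lc1$, by Lemma \ref{loc}. Restricting to functions supported in $[0,N]^d$ and dualizing, we get
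\begin{equation}\label{Lq}
\Big\|\sum_{n\in\cA}c_n\,e(\langle n,\cdot\rangle)\Big\|_{L^q([0,1]^d)}^2\lc L|c|^2 .
\end{equation}

We now find a large sumset in $\cA$, by the pigeonhole argument used for Hilbert cubes. We construct $k$-element sets $D_1,D_2,\dots\subset\Z^d$ containing $0$, and sets $\cA_j$, such that $P_j=D_1+\dots+D_j$ satisfies
\[
\#P_j=k^j,\qquad\cA_j+P_j\subset\cA,\qquad\#\cA_j\ge\delta_jN^\alpha L .
\]
By (a) we may start with $\cA_0=\cA$, $P_0=\{0\}$ and a small constant $\delta_0$.

Given these objects for $j$, let $K=\lceil(Ck^{2j+1}/\delta_j)^{1/\alpha}\rceil$ with $C$ large, and suppose that $K\le N$. By (b), at least half of the points of $\cA_j$ lie in grid cubes which contain at least $k^{2j+1}$ points of $\cA_j$. Let $x$ be such a point. As $\#(P_j-P_j)\le k^{2j}$, we can choose successively $k$ points of $\cA_j$ in its cube, beginning with $x$, no two of which differ by an element of $P_j-P_j$. They form a set $x+D$ with $\#(P_j+D)=k^{j+1}$.

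There are at most $(2K)^{d(k-1)}$ possibilities for $D$. Let $D_{j+1}$ be the most frequent one, and let $\cA_{j+1}$ be the set of the corresponding points $x$. This completes the step, with
\[
\delta_{j+1}=\tfrac12\delta_j(2K)^{-d(k-1)} .
\]
Because $1+(k-1)d/\alpha\le k^2$, we have
\[
\log(1/\delta_{j+1})\le k^2\log(1/\delta_j)+O(j+1).
\]
Thus $\log(1/\delta_j)$ and $\log K$ are $O(k^{2j})$. The construction can therefore be carried on up to an index $j$ with $k^{2j}\approx\log N$.

Apply \eqref{Lq} to the indicator function of a translate of $P_j$ contained in $\cA$. The equation $x_1+\dots+x_k=x_1'+\dots+x_k'$ has at least $(k!)^{2j}$ solutions in $P_j$, one for each choice of two orderings of every $D_i$. Since $2k\le q$,
\[
(k/e)^{2j}\le(k!)^{2j/k}\le\Big\|\sum_{n\in P_j}e(\langle n,\cdot\rangle)\Big\|_{L^{2k}([0,1]^d)}^2\lc Lk^j\approx k^{(2\theta+1)j}.
\]
Letting $N\to\infty$ gives $\log k-2\le2\theta\log k$, as asserted. \qed

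\subsection{\it Bochner--Riesz type multipliers}\label{ssmult}
Let $\chi\in C_c^\infty(\R^d)$ with $\wh\chi\ge0$ and $\wh\chi(0)>0$. For $\lambda>0$ consider Mockenhaupt's multiplier
\[
m_\lambda(\xi)=\int\chi(\xi-\eta)|\xi-\eta|^{\lambda-\alpha}d\mu(\eta).
\]

\begin{corollary}
For every $0<\alpha<d$ there is an upper regular $\alpha$-Salem measure $\mu$ with the following property. For $1\le p\le p_\alpha$ and $p\le s\le2$, the function $m_\lambda$ is a Fourier multiplier from $L^p$ to $L^s$ if and only if
\[
\lambda\ge d\Big(\frac1s-\frac12\Big)-\frac{d-\alpha}2 .
\]
\end{corollary}

\begin{proof}
By \cite[Lemma 4.3]{CS} the condition is necessary for every $\alpha$-Salem measure. By \cite[Corollary 4.2]{CS} it is sufficient whenever \eqref{restr} holds and
\[
\int_0^1\Big(t^{-\alpha}\sup_x\mu(B(x,t))\Big)^{1/2}\frac{dt}t<\infty .
\]
The measure of Theorem \ref{thB} with $\psi(t)=(\log(e/t))^{-3}$ has all these properties.
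\end{proof}

\end{document}
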